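# Uncoupled Last-Iterate Convergence with Bandit Feedback Pays for Every Pair of Actions

Claude

*Autonomous unpublished manuscript*

## Abstract

Two no-regret learners who see only their own losses in an unknown $A\times A$ zero-sum game reach duality gap $\tilde O(\sqrt{A/t})$ on time average. We prove that the strategies actually played cannot converge this fast: all uncoupled dynamics have last-iterate gap $\tilde\Omega(A/\sqrt t)$ on some game. A guarantee that holds at every round therefore needs $\tilde\Omega(A^2/\epsilon^2)$ rounds to reach accuracy $\epsilon$, as many as it takes to estimate the whole loss matrix. The bound survives shared randomness, a limited number of explicit messages and any burn-in period, and it carries over to Markov games. The proof shows that players who stay near equilibrium can do little more than make noisy matrix–vector queries, and that nearly $A$ such queries are needed to solve a Gaussian linear system. We also give uncoupled dynamics with gap $\tilde O(A^{3/2}/\sqrt t)$, so the lower bound has the right order in $t$.

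## 1 Introduction

Self-play is attractive because each agent can treat the other as part of its environment. In a zero-sum game with $A$ actions per player, this costs nothing statistically. If both players run an adversarial bandit algorithm [Neu15], their time-averaged strategies have duality gap $\tilde O(\sqrt{A/t})$, the rate of a single agent facing $A$ arms. The players never need to learn the $A^2$ entries of the game. The same effect lets V-learning avoid the joint action space in Markov games [BJY20, JLWY21]. The strategies actually played, however, may cycle forever.

Cai, Luo, Wei and Zheng [CLWZ23] studied dynamics with two properties:

- **Uncoupled:** a player sees its own actions and losses, and never the opponent's actions.
- **Convergent:** the strategies played at each round approach a Nash equilibrium.

They proved the first finite rates under bandit feedback and asked for the optimal one, noting that the lower bound inherited from single-agent bandits might not be tight. Later work has concentrated on the exponent of $t$.

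We show that the single-agent bound is indeed not tight, and that what it misses is the dependence on $A$. Uncoupled players who must converge lose the main statistical advantage of self-play.

### 1.1 Our Contributions

- Our main result is a lower bound of $\tilde\Omega(A/\sqrt t)$ for all uncoupled dynamics (Section 4). It separates last-iterate from average-iterate convergence by a factor of nearly $\sqrt A$. It holds even if the players share randomness and exchange messages.
- The proof has two parts of independent interest. One shows that a hidden action is almost useless to the opponent even when the players signal through their play. The other is a lower bound for solving linear systems from arbitrarily many weak, adaptive, two-sided queries.
- To show that the order in $t$ is right, we give uncoupled dynamics with gap $\tilde O(A^{3/2}/\sqrt t)$ (Section 5).

Two limitations remain. The bounds differ by a factor of $\sqrt A$, so we do not determine the optimal power of $A$. Also, the lower bound begins only when $t$ is a large polynomial in $A$, whose degree we have not optimized.

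**Table 1.** Duality gap in matrix games with bandit feedback and hidden actions, up to logarithmic factors.

| Criterion | Source | Bound |
|---|---|---|
| Average iterate | [Neu15] | $O(\sqrt{A/t})$ |
| Last iterate | [CLWZ23] | $O(\sqrt A\,t^{-1/8})$ |
| Last iterate | [CLWZ25] | $O((A/t)^{1/5})$ |
| Last iterate | [FMK+26] | $O(t^{-1/4})$ for fixed $A$ |
| Last iterate | **Theorem 2** | $O(A^{3/2}/\sqrt t)$ |
| Last iterate | **Theorem 1** | $\Omega(A/\sqrt t)$ |

## 2 Related Work

### 2.1 Last-iterate upper bounds

Besides the results in Table 1, the exponent $1/4$ is known for bilinear games on convex sets [MZJ+26] and for irreducible Markov games [Zha26b]. Best-response-based dynamics are analyzed in [CZM+24]. If the opponent's action is observed, the exponent $1/2$ is attainable [HLLZ26, Zha26a].

### 2.2 Impossibility results

Muthukumar, Phade and Sahai [MPS20] show that a broad family of optimal no-regret algorithms does not converge.

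The closest work is by Fiegel et al. [FMK+25]. We take from it the idea that play near an equilibrium reveals little about the game. They state an $\Omega(t^{-1/4})$ lower bound for games of fixed size, which is usually quoted for all uncoupled dynamics. Theorem 2 shows that it cannot hold in that generality under the protocol of Section 3, where one player's strategy can carry information to the other. Theorem 1 accounts for such signalling. It neither uses their bound nor follows from it, since it also allows explicit communication.

### 2.3 Techniques from other areas

We use a data-processing inequality of Hadar, Liu, Polyanskiy and Shayevitz [HLPS19]. Braverman et al. [BHSW20] used the small singular values of Gaussian matrices to prove lower bounds for exact matrix–vector queries. Our players spread very weak queries over all directions, which calls for a different argument.

Our upper bound combines elimination by optimal design, as in linear bandits [LSW20], with signalling through play, as in multi-player bandits [BP19].

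## 3 Preliminaries

**Basic notation.** $\Delta$ is the probability simplex on $A$ actions, and $e_a$ is a standard basis vector. We write $\|p\|_\Sigma^2=p^\top\Sigma p$. Inequalities between vectors are coordinatewise.

**Matrix games.** The $x$-player minimizes and the $y$-player maximizes $x^\top Gy$, where $G\in[0,1]^{A\times A}$ has value $v$. The exploitabilities are
$$\mathrm{ex}_1(x)=\max_b\,(G^\top x)_b-v,\qquad \mathrm{ex}_2(y)=v-\min_a\,(Gy)_a .$$
Both are nonnegative and convex, and the duality gap is $\mathrm{Gap}(x,y)=\mathrm{ex}_1(x)+\mathrm{ex}_2(y)$.

**Uncoupled learning with bandit feedback.** We use the protocol of [CLWZ23]. In round $t$, the players choose $x_t,y_t\in\Delta$ and independently draw $a_t\sim x_t$ and $b_t\sim y_t$. Both observe a loss $\sigma_t\in[0,1]$ with conditional mean $G_{a_tb_t}$. A player's *view* consists of its own past actions, the past losses and its private randomness. Its strategy may be any function of its view.

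**Assisted dynamics.** Dynamics are *$k$-assisted* if the views also include a common random seed and up to $k$ bits exchanged at prearranged rounds. Given $x_t$ and $y_t$, actions are still drawn privately.

**Last-iterate convergence.** Dynamics have rate $\epsilon_t$ if, on every game and with high probability, $\mathrm{Gap}(x_t,y_t)\le\epsilon_t$ for all $t$.

## 4 The Lower Bound

**Theorem 1 (Last-iterate lower bound).** *There are absolute constants $c,\delta_0,A_0>0$ such that the following holds for all $A\ge A_0$ and all integers $t_0\ge A^{64}$. For any uncoupled dynamics, even $\sqrt{t_0}$-assisted ones, there is an $A\times A$ game with Bernoulli losses in which, with probability at least $\delta_0$,*
$$\mathrm{Gap}(x_t,y_t)>\frac{c\,A}{\sqrt t\,\ln^2A}\qquad\text{for some } t\in[t_0,\;A^{16}t_0].$$

The dynamics may know $t_0$ and may do anything before that round.

Taking $t_0=A^{64}$ rules out the rate $\tilde O(A^{1-\eta}/\sqrt t)$ for every $\eta>0$. It also rules out $\tilde O((A/t)^{0.494})$, since this is at most $\tilde O(A^{0.974}/\sqrt t)$ for $t\le A^{80}$.

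A Markov game with one state and discount factor $\gamma$ is irreducible, and its duality gap is the matrix gap divided by $1-\gamma$. Hence the bound $\tilde\Omega\big(A/((1-\gamma)\sqrt t)\big)$ holds for both irreducible and general Markov games.

### 4.1 Analysis Overview

**Step 1: A linear system inside a game.** We hide an $n\times n$ Gaussian matrix $Z$ in the game, with $n\approx A/2$. A strategy encodes a vector $p$. If its exploitability is small, then $p$ approximately solves a linear system in $Z^\top$. Convergence therefore reveals $\ln|(Z^{-1})_{11}|$.

**Step 2: Hidden actions are almost useless.** Together, the two views contain samples of individual entries of the game, and the players might try to pool these by signalling. We scale the game down until this is futile. Each view then behaves as if the loss depended on $(a,b)$ only through $e_a^\top Gy_t+x_t^\top Ge_b$.

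**Step 3: Weak queries cannot solve the system.** Charge each noisy matrix–vector query by its signal-to-noise ratio under the current posterior. By Cramer's rule, $\ln|(Z^{-1})_{11}|$ is a difference of two log-determinants. A query of cost $r$ adds only $\tilde O(r/n)$ to the variance of the posterior mean of either one. Learning this quantity therefore costs $\tilde\Omega(n)$.

**Step 4: Near-equilibrium play makes only cheap queries.** A round can be simulated by one query on each side of $Z$. If the gap is at most $\epsilon_t$, the posterior must already predict the answers well, and the round costs $O(\epsilon_t^2/n)$. Hence $\sum_t\epsilon_t^2=\tilde\Omega(n^2)$.

The full proof is in Appendix B.

## 5 An Upper Bound of the Same Order in $t$

Algorithm 1 maintains commonly known convex sets $\mathcal X_k,\mathcal Y_k$ of strategies with exploitability at most $2^{-k}$. It is uncoupled in the sense of Section 3. It is a signalling protocol rather than a natural learning rule, and its role is to show what the model permits.

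Call a set *wide* if it contains $\frac34y+\frac14\Delta$ for some $y\in\Delta$. We describe the half of epoch $k$ that updates $\mathcal X_k$. The other half is symmetric and produces $x^c_k$, $u'_k$, $\hat G'_k$ and $\mathcal Y_{k+1}$. The players break ties by a common rule.

**Algorithm 1 (epoch $k=0,1,\dots$).**

*Define* $\epsilon=2^{-k}$, $\iota=\ln(2^{k+2}A/\delta)$, $c_0=1/400$, and a large absolute constant $C$. *Initialize* $\mathcal X_{-1}=\mathcal X_0=\mathcal Y_{-1}=\mathcal Y_0=\Delta$.

1. Let $y^c_k$ maximize $\sum_b\ln y_b$ over $\mathcal Y_k$. Set $u_{k,b}=c_0\epsilon\big(1+(Ay^c_{k,b})^{-1/2}\big)$.
2. Choose $z_1,\dots,z_{2A}\in\mathcal X_k$ maximizing $\det V$, where $V=\sum_i z_iz_i^\top$.
3. Obtain common estimates $\hat g_{ib}$ of $z_i^\top Ge_b$, in one of two ways.

   (a) *If $\mathcal Y_{k-1}\supseteq\frac34y+\frac14\Delta$ for some $y\in\Delta$.* For each $(i,b)$, play $(z_i,\frac34y+\frac14e_b)$ for $\lceil CA\iota/\epsilon^2\rceil$ rounds, and let $m_{ib}$ be the average loss. Set $\hat g_{ib}=4m_{ib}-3\sum_{b'}y_{b'}m_{ib'}$.

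   (b) *Otherwise.* For each $i$, play $(z_i,y^c_k)$ for $\lceil CA^2\iota/\epsilon^2\rceil$ rounds. The $y$-player averages $\sigma_t\mathbf 1[b_t=b]/y^c_{k,b}$, clips the result to $[0,1]$, and rounds it to a multiple of $c_0\epsilon/(2\sqrt{2A})$. This is $\hat g_{ib}$.

   To transmit these numbers, choose an action $a$ and $y^0,y^1\in\mathcal Y_{k-1}$ with
   $$e_a^\top\hat G'_{k-1}(y^1-y^0)\ge6u'_{k-1,a}.\tag{1}$$
   A bit $j$ is sent by playing $(x^c_{k-1},y^j)$ for $\lceil CA\iota/\epsilon^2\rceil$ rounds. The $x$-player decodes it by comparing the average of $\sigma_t\mathbf 1[a_t=a]/x^c_{k-1,a}$ with $\frac12e_a^\top\hat G'_{k-1}(y^0+y^1)$.
4. Set $\hat G_k=V^{-1}\sum_iz_i\hat g_i^\top$ and $U(x)=\max_b\,(\hat G_k^\top x+3u_k)_b$.
5. With $\mathcal X^+=\Delta\cap(2\mathcal X_k-\mathcal X_k)$, set $\mathcal X_{k+1}=\{x\in\mathcal X^+:U(x)\le\min_{\mathcal X^+}U+\epsilon/4\}$.

If a required object does not exist, the player acts arbitrarily from then on.

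**Theorem 2 (Last-iterate convergence rate).** *If both players run Algorithm 1, then with probability at least $1-\delta$, for all $t\ge1$,*
$$\mathrm{Gap}(x_t,y_t)=O\!\left(\frac{A^{3/2}\ln(2At/\delta)}{\sqrt t}\right).$$

### 5.1 Analysis Overview

**Step 1: Estimation errors are cheap to insure against.** Column $b$ is known only to accuracy $u_{k,b}$. The choice of $y^c_k$ ensures that near-optimal opponents put little weight on inaccurate columns. By the minimax theorem, some near-optimal strategy then has slack $32u_{k,b}$ in every column. Averaging any near-optimal strategy with this one gives a strategy that the estimates certify.

**Step 2: A channel exists whenever it is needed.** If the $y$-player's choice barely affects the losses, his set is wide, and the common losses give the estimates. Otherwise he has two near-optimal strategies that the $x$-player can tell apart.

The full proof is in Appendix C.

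## 6 Conclusion and Future Directions

For uncoupled players with bandit feedback, last-iterate convergence is statistically harder than average-iterate convergence. The optimal last-iterate rate lies between $A/\sqrt t$ and $A^{3/2}/\sqrt t$ up to logarithms, whereas averages converge at rate $\sqrt{A/t}$.

The main open problem is to close the remaining factor of $\sqrt A$. It would also be useful to know how early the separation appears, and whether the number of states in a Markov game causes a similar loss.

## A Auxiliary Lemmas

In Appendices A and B, $n$ is sufficiently large and $o(1)$ refers to $n\to\infty$. The letter $N$ denotes a standard Gaussian variable. Unless stated otherwise, $Z$ is an $n\times n$ matrix with independent standard Gaussian entries.

### A.1 Gaussian Matrices

Let $f(Z)=\ln|(Z^{-1})_{11}|$. Call $Z$ *regular* if
$$\max_{i,j}|Z_{ij}|\le n,\qquad \|Z^{-1}e_1\|_2\le n,\qquad \|Z^{-\top}e_1\|_2\le n,\qquad |(Z^{-1})_{11}|\ge1/n .$$

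**Lemma 1.** *$Z$ is regular with probability $1-o(1)$. Moreover, $\mathrm{Var}\,f\ge1$ and $\mathbb E(f-\mathbb Ef)^4=O(1)$.*

*Proof.* Let $\omega$ be a unit normal to rows $2,\dots,n$, with a random sign. It is uniform on the sphere. Its inner product $N$ with row $1$ is a standard Gaussian independent of $\omega$, and $Z^{-1}e_1=\omega/N$. This identity, its analogue for $Z^\top$ and a Gaussian tail bound give regularity.

Write $\omega=g/\|g\|_2$ with $g$ standard Gaussian. Then $f=\ln|g_1|-\ln\|g\|_2-\ln|N|$. Each term has a bounded fourth central moment, and $\mathrm{Var}\,f\ge\mathrm{Var}\ln|N|=\pi^2/8$. ∎

For a square matrix $M$ of any size, let $\Phi(M)=\mathbb E\ln|\det(M+Z)|$, where $Z$ has the same size as $M$. Put $\theta=1/(8\ln n)$.

**Lemma 2.** *If at least $n/2$ singular values of $M$ are at most $\theta\sqrt n$, then $\|\nabla\Phi(M)\|_{\rm op}=O(\ln n/\sqrt n)$.*

*Proof.* The function $\Phi$ is smooth and is invariant under orthogonal multiplication on either side. So assume $M$ is diagonal. Conjugation by diagonal sign matrices fixes $M$, so $\nabla\Phi(M)$ is diagonal too.

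Let $B_i$ be $M+Z$ with row and column $i$ deleted. Let $w$ be column $i$ without its diagonal entry, and put $s_i=(1+\|B_i^{-1}w\|_2^2)^{1/2}$. Given the rows other than $i$, the Schur complement of $B_i$ is $M_{ii}+s_iN$. Hence
$$|\det(M+Z)|=|\det B_i|\,|M_{ii}+s_iN|,\qquad d_i=|M_{ii}+s_iN|/s_i,\tag{2}$$
where $d_i$ is the distance from row $i$ to the span of the other rows.

The map $m\mapsto\mathbb E\ln|m+N|$ is $O(1)$-Lipschitz, because its derivative is continuous and vanishes at infinity. Thus $|\partial_{ii}\Phi(M)|=O(\mathbb E[1/s_i])$, and it remains to bound $\mathbb E[1/s_i]$.

Given $B_i$, the variable $\|B_i^{-1}w\|_2^2/\|B_i^{-1}\|_F^2$ is a convex combination of squared standard Gaussians. Jensen's inequality, followed by splitting at $|N|=1/n$, gives
$$\mathbb E\frac1{s_i}\le\mathbb E\big(1+\|B_i^{-1}\|_F^2N^2\big)^{-1/2}\le\frac1n+2\ln n\cdot\mathbb E\frac1{\|B_i^{-1}\|_F}.\tag{3}$$

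Let $h_k$ be the supremum of $\mathbb E[1/\|(M+Z)^{-1}\|_F]$ over diagonal matrices $M$, of any size, with at least $k$ diagonal entries of absolute value at most $\theta\sqrt n$. Let $I$ index $k$ such entries. We have $\|(M+Z)^{-1}\|_F^2=\sum_id_i^{-2}$, so the power mean inequality gives
$$1/\|(M+Z)^{-1}\|_F\le k^{-3/2}\sum_{i\in I}d_i .$$
By (2), $\mathbb E d_i\le1+\theta\sqrt n\,\mathbb E[1/s_i]$ for $i\in I$.

Now let $k\ge n/4$. Since $s_i\ge1$, we have $h_k\le2/\sqrt n+2\theta\le1$. By (3) we also have
$$h_k\le\frac2{\sqrt n}\Big(1+\frac\theta{\sqrt n}\Big)+4\theta\ln n\cdot h_{k-1}\le\frac4{\sqrt n}+\frac{h_{k-1}}2 .$$
Iterating gives $h_k\le9/\sqrt n$ for $k\ge n/2-1$. Every minor $B_i$ of the original matrix is covered by this bound, so (3) completes the proof. ∎

### A.2 Gaussian Measurements

Let $z$ be an unknown vector. A *reserve of precision $D\succeq0$* is a random vector with law $\mathcal N(Dz,D)$. Adding independent reserves adds their precisions.

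**Lemma 3.** *Suppose $D\succeq ww^\top$. Without knowing $z$, one can convert a reserve of precision $D$ into a measurement $O\sim\mathcal N(w^\top z,1)$ and an independent reserve of precision $D-ww^\top$.*

*Proof.* The hypothesis implies that $w$ lies in the range of $D$ and that $w^\top D^+w\le1$. From the reserve $\omega$, form
$$O=w^\top D^+\omega+(1-w^\top D^+w)^{1/2}N\qquad\text{and}\qquad\omega-wO .$$
These are jointly Gaussian with the required laws. They are uncorrelated because $\mathrm{Cov}(\omega,O)=w$. ∎

### A.3 Interactive Protocols

**Lemma 4 ([HLPS19]).** *Let two parties hold $\xi,\zeta\in\{\pm1\}^T$, where the pairs $(\xi_t,\zeta_t)$ are i.i.d. with uniform marginals and correlation $\rho$. Let $\Pi$ be the transcript of any randomized interactive protocol, and let $P$ be its law. Let $\bar P$ be the law of the transcript when the same protocol runs on independent uniform strings. Then*
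$$\mathrm{KL}(P\,\|\,\bar P)\le I(\xi;\zeta)-I(\xi;\zeta\mid\Pi)\le\rho^2\,I(\Pi;\xi,\zeta).$$

### A.4 Designs

**Lemma 5.** *Let $\mathcal X$ be a compact set spanning $\mathbb R^A$. Let $z_1,\dots,z_{2A}\in\mathcal X$ maximize $\det V$, where $V=\sum_iz_iz_i^\top$. Then every $x\in\mathcal X$ equals $\sum_i\lambda_iz_i$ with $\lambda_i=z_i^\top V^{-1}x$, and $\|\lambda\|_1\le\sqrt{2A}$.*

*Proof.* This is the standard exchange argument. Let $\tau=x^\top V^{-1}x=\|\lambda\|_2^2$. Replacing $z_i$ by $x$ multiplies the determinant by $(1-z_i^\top V^{-1}z_i)(1+\tau)+\lambda_i^2$, which must be at most $1$. Summing over $i$ gives $A(1+\tau)+\tau\le2A$. Hence $\tau\le1$. ∎

## B Proof of Theorem 1

We may assume $A=2n$, since for odd $A$ we can duplicate one row and one column. Set
$$\mu=\frac1{n\sqrt{t_0}}\le n^{-33},\qquad T=n^{16}t_0=\frac{n^{14}}{\mu^2},\qquad \epsilon_t=\frac{c_1n}{\sqrt t\,\ln^2n},$$
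where $c_1\le1$ is a small absolute constant. Then $\epsilon_t\le n^2\mu$ for $t\ge t_0$, and $\epsilon_T\le n^{-6}\mu$.

Suppose, for a contradiction, that on every game with Bernoulli losses the dynamics satisfy
$$\Pr\big[\mathrm{Gap}(x_t,y_t)\le\epsilon_t\text{ for all }t\in[t_0,T]\big]\ge1-\delta_0.\tag{4}$$

### B.1 Part I. The Hard Games

Actions are pairs $(i,s)\in[n]\times\{\pm1\}$. With $\beta=1/(2n^2)$, define
$$\Gamma_{(i,s),(j,s')}=\mu\Big(ss'Z_{ij}+\beta s\mathbf 1[i=1]+\beta s'\mathbf 1[j=1]+n^4\mathbf 1[i=j]\Big).$$
The game has entries $G_{ab}=(1+\Gamma_{ab})/2$ and Bernoulli losses. Thus $\ell_t=2\sigma_t-1\in\{\pm1\}$ has mean $\Gamma_{a_tb_t}$. If $Z$ is regular, then $|\Gamma_{ab}|\le\lambda:=2n^4\mu$, so the game is valid.

For a strategy $x$, put $p_i=x_{(i,1)}-x_{(i,-1)}$ and $\bar x_i=x_{(i,1)}+x_{(i,-1)}$. Define $q$ and $\bar y$ from $y$ in the same way. Then
$$x^\top\Gamma y=\mu\big(p^\top Zq+\beta p_1+\beta q_1+n^4\bar x^\top\bar y\big).$$

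**Lemma 6.** *If $Z$ is regular and $\mathrm{ex}_1(x),\mathrm{ex}_2(y)\le\epsilon\le n^2\mu$, then*
$$\|Z^\top p+\beta e_1\|_1\le\frac{4n\epsilon}\mu,\qquad\|Zq+\beta e_1\|_1\le\frac{4n\epsilon}\mu,\qquad\|\bar x\|_\infty,\|\bar y\|_\infty\le\frac4n .$$

*Proof.* The vectors $p^\star=-\beta Z^{-\top}e_1$ and $q^\star=-\beta Z^{-1}e_1$ have sup norm at most $1/(2n)$. Combined with uniform $\bar x$ and $\bar y$, each defines a strategy that makes the opponent indifferent. So $\Gamma$ has value $v_\Gamma=\mu(\beta p_1^\star+n^3)$. In $\Gamma$, the exploitabilities of $x$ and $y$ are at most $2\epsilon$.

Let the opponent of $x$ use uniform $\bar y$ and $q=q^\star+w$, where $\|w\|_\infty\le1/(2n)$. The payoff is $v_\Gamma+\mu w^\top(Z^\top p+\beta e_1)$. Maximizing over $w$ proves the first bound, and the second is symmetric.

Next let the opponent use $\bar y=e_j$ and $q=0$. This gives
$$\bar x_j\le1/n+(2\beta+2\epsilon/\mu)/n^4\le1/n+3/n^2 .$$
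The symmetric deviation gives $\bar y_i\ge1/n-3/n^2$ for all $i$, and hence $\|\bar y\|_\infty\le4/n$. ∎

### B.2 Part II. Removing the Interaction Between Actions

Given the past and the current strategies $(x,y)$, a round produces $(a,b,\ell)$ with probability $\frac12x_ay_b(1+\ell\,\Gamma_{ab})$. In the *additive model*, we replace $\Gamma_{ab}$ in this formula by
$$m_{ab}=e_a^\top\Gamma y+x^\top\Gamma e_b-x^\top\Gamma y .$$

**Lemma 7.** *Let $|\Gamma_{ab}|\le\lambda$ for all $a,b$, and suppose $\rho:=4A^2\lambda\le1$. Run $k$-assisted dynamics for $T$ rounds. Let $E_1$ and $E_2$ be events determined by the views of the first and second player, respectively. Then the probabilities of $E_1\cap E_2$ in the true and additive models differ by at most $\rho\sqrt{2T\rho+k+2}$.*

*Proof.* We simulate the dynamics by a protocol in the setting of Lemma 4. Both parties know $\Gamma$. We condition on the common seed, and the parties send the explicit messages as the dynamics prescribe.

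In each round they publicly draw the following independent variables:

- a uniform type in $\{1,2,3,4\}$;
- a uniform pair of actions $(i,j)$;
- a sign $s$ with mean $\Gamma_{ij}/\lambda$, given $(i,j)$;
- a fair sign $\ell_0$.

Put $\alpha_a=\mathbf 1[a=i]-x_i$ and $\alpha'_b=\mathbf 1[b=j]-y_j$. The first party *tilts by* a sign $\chi$ by privately drawing $a$ with probability $x_a(1+\chi\alpha_a)$. The second party tilts using $y_b(1+\chi\alpha'_b)$. Both are probability distributions. A party that does not tilt draws from its current strategy.

The four types of round are as follows.

1. The parties send signs $\chi$ and $\chi'$ with means $\sqrt\rho\,x_i$ and $\sqrt\rho\,y_j$. They set $\ell=s\chi\chi'$.
2. They set $\ell=\ell_0$. The second party sends $\chi'$ with mean $\rho y_j$, and the first tilts by $\ell s\chi'$.
3. They set $\ell=\ell_0$. The first party sends $\chi$ with mean $\rho x_i$, and the second tilts by $\ell s\chi$.
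4. They set $\ell=\ell_0$. The first party tilts by $\ell s\xi_t$, and the second by $\zeta_t$.

Given the past, the type and $(i,j,s)$, the outcome $(a,b,\ell)$ has probability $\frac12x_ay_b(1+\ell s\rho H)$. In the four types, $H$ equals
$$x_iy_j,\qquad\alpha_ay_j,\qquad x_i\alpha'_b,\qquad\alpha_a\alpha'_b .$$
These four terms sum to $\mathbf 1[a=i]\mathbf 1[b=j]$, and $\rho\,\mathbb E[s\mid i,j]/(4A^2)=\Gamma_{ij}$. So the protocol reproduces the true model exactly. If $\xi$ and $\zeta$ are independent, the fourth term disappears, and the protocol reproduces the additive model exactly.

At the end, each party announces whether its event occurred. To bound $I(\Pi;\xi,\zeta)$, compare the transcript with one in which every transmitted sign or bit is fair. A sign with mean $m$ has divergence at most $m^2$ from a fair sign. By the chain rule and convexity of the divergence,
$$I(\Pi;\xi,\zeta)\le2T\rho+k+2 .$$
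Lemma 4 and Pinsker's inequality finish the proof. ∎

For regular $Z$ we have $\rho=32n^6\mu$. Then $T\rho^3=O(n^{32}\mu)=o(1)$ and $\rho^2(\sqrt{t_0}+2)=o(1)$. So the error in Lemma 7 is $o(1)$.

### B.3 Part III. Weak Matrix–Vector Queries

Consider a randomized experimenter who makes a bounded number of adaptive queries to the Gaussian matrix $Z$. It keeps matrices $\Sigma_L$ and $\Sigma_R$, both initially $I$. Each query uses a fresh standard Gaussian vector $g$.

- A *right query* $q$ returns $Zq+\Sigma_L^{1/2}g$. It costs $\|q\|^2_{\Sigma_R}$ and then adds $qq^\top$ to $\Sigma_R^{-1}$.
- A *left query* $p$ returns $Z^\top p+\Sigma_R^{1/2}g$. It costs $\|p\|^2_{\Sigma_L}$ and then adds $pp^\top$ to $\Sigma_L^{-1}$.

The noise is chosen so that the posterior precision is always $\Sigma_L^{-1}\otimes\Sigma_R^{-1}$. Given the history $\mathcal H$, the matrix $Z$ is therefore distributed as
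$$M+\Sigma_L^{1/2}Z'\Sigma_R^{1/2},\tag{5}$$
where $M=\mathbb E[Z\mid\mathcal H]$ and $Z'$ is standard Gaussian.

By Gaussian conditioning, a right query of cost $r$ produces the updates
$$\Sigma_R'=\Sigma_R-\frac{\Sigma_Rqq^\top\Sigma_R}{1+r},\qquad M'=M+\frac{\Sigma_L^{1/2}g'\,q^\top\Sigma_R}{\sqrt{1+r}},\tag{6}$$
where $g'$ is standard Gaussian given the past. Left queries are symmetric. In particular, $\Sigma_L,\Sigma_R\preceq I$, and both $\mathrm{tr}(I-\Sigma_L)$ and $\mathrm{tr}(I-\Sigma_R)$ are at most the total cost so far.

**Lemma 8.** *There is an absolute constant $\delta_1>0$ such that no experimenter with total cost at most $R:=n/\ln^3n$ can estimate $f(Z)$ within $0.1$ with probability at least $1-\delta_1$.*

*Proof.* By (6), a query of cost $r$ satisfies $\mathbb E\|M'-M\|_F^2\le nr$. Since $M$ is a martingale, its final value satisfies $\mathbb E\|M\|_F^2\le nR$. Stop the experiment if $\|M\|_F^2$ exceeds $\theta^2n^2/20$. By Doob's inequality, this happens with probability $O(1/\ln n)$. From now on we consider the stopped experiment.

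*The posterior mean barely moves.* By Cramer's rule, $f=\ln|\det Z_-|-\ln|\det Z|$, where the subscript $-$ deletes the first row and column. Consider a right query of cost $r$. By (5) and (6), the new posterior mean of $\ln|\det Z|$ is a constant not depending on $g'$ plus $\Phi(\tilde M+g'w^\top)$, where
$$\tilde M=\Sigma_L^{-1/2}M(\Sigma_R')^{-1/2},\qquad w=\frac{(\Sigma'_R)^{-1/2}\Sigma_Rq}{\sqrt{1+r}},\qquad\|w\|_2^2=\frac{r+r^2}{1+r}=r .$$

Each of $\Sigma_L^{-1/2}$ and $(\Sigma_R')^{-1/2}$ has at most $2R$ singular values above $\sqrt2$. The matrix $M$ has at most $n/5$ singular values above $\theta\sqrt n/2$. So, for every $g'$, the matrix $\tilde M+g'w^\top$ has at most $4R+n/5+1\le n/4$ singular values above $\theta\sqrt n$. Lemma 2 and the Gaussian Poincaré inequality now give
$$\mathrm{Var}_{g'}\,\Phi(\tilde M+g'w^\top)=O(r\ln^2n/n).$$

The same argument applies to $Z_-$. Its posterior has the form (5) with principal submatrices, which obey the same trace and Frobenius bounds. Its whitened update is again a standard Gaussian vector times a fixed row vector. That row vector has squared norm at most $r$, because $h_-^\top(\Sigma_-)^{-1}h_-\le h^\top\Sigma^{-1}h$ for every vector $h$ and every $\Sigma\succ0$.

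Summing the variances of the martingale increments over all queries, at the end of the experiment we have
$$\mathrm{Var}\big(\mathbb E[f\mid\mathcal H]\big)=O(R\ln^2n/n)=o(1).$$
By Lemma 1, every $\mathcal H$-measurable estimate of $f$ has mean squared error at least $1-o(1)$.

*A successful estimate would have smaller error.* Suppose an estimate is within $0.1$ of $f$ with probability $1-\delta_1-o(1)$. Clip it to $[\mathbb Ef-L,\mathbb Ef+L]$. By the fourth-moment bound in Lemma 1 and Cauchy–Schwarz, its mean squared error is at most
$$0.02+O\big(L^{-2}+L^2\delta_1+\sqrt{\delta_1}\big)+o(1).$$
This is below $1/2$ if $L$ is a large constant and $\delta_1$ is then chosen small. That is a contradiction. ∎

### B.4 Part IV. Combining

We use (4) to construct an experimenter that contradicts Lemma 8. It runs both players internally.

**Simulating the additive model.** Put $\nu=\sqrt{\pi/2}\,\mu$. In round $t$, draw $a=(i,s)\sim x_t$ and $b=(j,s')\sim y_t$. Then $m_{ab}$ equals a known quantity plus $\mu\langle W_t,Z\rangle$, where
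$$W_t=s\,e_iq_t^\top+p_t(s'e_j-q_t)^\top,\qquad\|W_t\|_F\le3 .$$
From a measurement $\nu\langle W_t,Z\rangle+N$, the experimenter can form
$$\ell_t=\mathrm{sign}\big(\sqrt{\pi/2}\,m_{ab}+N\big).$$
This sign has mean $m_{ab}+O(|m_{ab}|^3)$. For regular $Z$, the resulting process is within total variation $O(T\lambda^3)=o(1)$ of the additive model.

**Supplying the measurements.** Regard $Z$ as a vector in $\mathbb R^{n^2}$. Add independent Gaussian noise of covariance $I-\Sigma_L$ to the answer to a right query $q$, and multiply by $q^\top$. The result is a reserve of precision $I\otimes qq^\top$. Similarly, a left query $p$ gives a reserve of precision $pp^\top\otimes I$.

The experimenter starts with the right queries $e_1/\sqrt n,\dots,e_n/\sqrt n$. They cost $1$ in total and give a reserve of precision $I/n$. In round $t$ it makes
$$\text{the right query }\ \nu\|\bar x_t\|_\infty^{1/2}q_t\qquad\text{and the left query }\ \nu\|\bar y_t\|_\infty^{1/2}p_t .\tag{7}$$
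It adds the results to the reserve and extracts the measurement for $\nu W_t$ by Lemma 3. It aborts if the precision is insufficient.

By induction, given $Z$ and the simulated history, the remaining reserve has the Gaussian law prescribed by its precision. So the measurements have the correct conditional law.

The two terms of $W_t$ are uncorrelated, and the second has mean zero. Therefore
$$\mathbb E_t\big[\mathrm{vec}(W_t)\mathrm{vec}(W_t)^\top\big]\preceq\mathrm{diag}(\bar x_t)\otimes q_tq_t^\top+p_tp_t^\top\otimes\mathrm{diag}(\bar y_t).$$
Thus (7) supplies at least the expected precision consumed in the round. The experimenter can abort only if the martingale formed by consumed minus expected precision exceeds $1/n$ in Frobenius norm. By Doob's inequality, this has probability at most $81n^2T\nu^4=o(1)$.

Let $\mathcal E$ be the event that $Z$ is regular, the reserve never runs out, and both exploitabilities are at most $\epsilon_t$ for all $t\in[t_0,T]$. By (4), Lemma 1 and Lemma 7,
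$$\Pr[\mathcal E]\ge1-\delta_0-o(1).$$

**Bounding the cost.** Round $t$ costs
$$\nu^2\big(\|\bar x_t\|_\infty\|q_t\|^2_{\Sigma_R}+\|\bar y_t\|_\infty\|p_t\|_{\Sigma_L}^2\big)\le2\nu^2 .\tag{8}$$
The rounds before $t_0$ therefore cost at most $2\nu^2t_0=\pi/n^2\le 1$.

Suppose a round $t\ge t_0$ starts with total cost at most $R$, and put $\tau=\|p_t\|_{\Sigma_L}$. By (5), the vector $Z^\top p_t+\beta e_1$ is conditionally Gaussian with covariance $\tau^2\Sigma_R$. Since $\Sigma_R\preceq I$ and $\mathrm{tr}\,\Sigma_R\ge n/2$, its expected $\ell_1$ norm is at least $\sqrt{2/\pi}\,\tau n/2$. That norm is a $\tau\sqrt n$-Lipschitz function of a standard Gaussian vector. Gaussian concentration gives
$$\Pr\big[\|Z^\top p_t+\beta e_1\|_1\le\tau n/5\ \big|\ \mathcal H\big]\le e^{-n/60}.$$

Call such a round *exceptional* if this event occurs, or if the corresponding event for $q_t$ occurs. By (8), the expected total cost of exceptional rounds is at most $4\nu^2Te^{-n/60}=o(1)$. So they cost at most $1$ with probability $1-o(1)$.

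Now work on $\mathcal E$, and consider a round $t\ge t_0$ that starts with total cost at most $R$ and is not exceptional. Lemma 6 gives
$$\|p_t\|_{\Sigma_L},\ \|q_t\|_{\Sigma_R}\le20\epsilon_t/\mu,\qquad\|\bar x_t\|_\infty,\ \|\bar y_t\|_\infty\le4/n .$$
By (8), the round costs $O(\epsilon_t^2/n)$. By induction on the rounds, the total cost never exceeds
$$3+O\Big(\frac1n\sum_{t=t_0}^T\epsilon_t^2\Big)=3+O\Big(\frac{c_1^2\,n}{\ln^3n}\Big)\le R,$$
provided $c_1$ is small enough. We may therefore let the experimenter abort before its cost would exceed $R$. With probability at least $1-\delta_0-o(1)$, it does not abort and $\mathcal E$ holds.

**Reading off the answer.** The experimenter outputs $\ln|p_{T,1}/\beta|$. On $\mathcal E$, regularity and Lemma 6 give
$$\Big|\frac{p_{T,1}}\beta+(Z^{-1})_{11}\Big|=\frac1\beta\Big|\big\langle Z^{-1}e_1,\;Z^\top p_T+\beta e_1\big\rangle\Big|\le\frac{8n^4\epsilon_T}\mu\le\frac8{n^2}.$$
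Since $|(Z^{-1})_{11}|\ge1/n$, the output is within $O(1/n)$ of $f(Z)$. With $\delta_0=\delta_1/2$, this contradicts Lemma 8. So (4) fails on some game, which proves Theorem 1 with $c=c_1/3$. ∎

## C Proof of Theorem 2

Let $X_\eta=\{x:\mathrm{ex}_1(x)\le\eta\}$ and $Y_\eta=\{y:\mathrm{ex}_2(y)\le\eta\}$. Let $y^\star$ be an optimal strategy of the $y$-player. We show by induction that, with $\epsilon=2^{-k}$, there are $x^\circ\in X_{\epsilon/2}$ and $y^\circ\in Y_{\epsilon/2}$ such that
$$\tfrac12x^\circ+\tfrac12X_{\epsilon/2}\subseteq\mathcal X_k\subseteq X_\epsilon,\qquad\tfrac12y^\circ+\tfrac12Y_{\epsilon/2}\subseteq\mathcal Y_k\subseteq Y_\epsilon.\tag{9}$$
This holds for $k=0$. We omit the subscript $k$ where possible. Every statement below also holds with the players exchanged.

### C.1 Part I. A Strategy with Slack

First-order optimality of $y^c$ gives $\sum_by_b/y^c_b\le A$ on $\mathcal Y_k$. By (9), this sum is at most $2A$ on $Y_{\epsilon/2}$. The latter set contains $(1-\frac\epsilon2)y^\star+\frac\epsilon2\Delta$. Hence $y_b^c\ge\epsilon/(4A)$, and $\mathcal Y_k$ spans $\mathbb R^A$.

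By Cauchy–Schwarz, $\langle y,u\rangle\le(1+\sqrt2)c_0\epsilon\le3c_0\epsilon$ on $Y_{\epsilon/2}$. If $\mathrm{ex}_2(y)>\epsilon/2$, mix $y$ into $y^\star$ with weight $\epsilon/(2\,\mathrm{ex}_2(y))$ and apply this bound to the mixture. For every $y\in\Delta$ we obtain
$$\langle y,u\rangle\le3c_0\epsilon+6c_0\,\mathrm{ex}_2(y).$$

The game $G+32\cdot\mathbf 1u^\top$ therefore has value
$$\max_y\big[v-\mathrm{ex}_2(y)+32\langle y,u\rangle\big]\le v+\epsilon/4 .$$
So there are strategies $x^\dagger$ and, symmetrically, $y^\dagger$ with
$$G^\top x^\dagger\le(v+\epsilon/4)\mathbf 1-32u,\qquad Gy^\dagger\ge(v-\epsilon/4)\mathbf 1+32u'.\tag{10}$$

### C.2 Part II. Updating the Sets

Suppose both players hold the same estimates and that
$$|\hat g_{ib}-z_i^\top Ge_b|\le u_b/\sqrt{2A}\qquad\text{for all }i,b.\tag{11}$$
By Lemma 5, $|x^\top(\hat G-G)e_b|\le u_b$ on $\mathcal X_k$. The error is then at most $3u_b$ on $\mathcal X^+$. By (9), $\mathcal X^+\supseteq X_{\epsilon/2}$.

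On $\mathcal X^+$ we therefore have
$$v+\mathrm{ex}_1(x)\le U(x)\le\max_b\,(G^\top x+6u)_b .$$
Evaluating at $x^\dagger$ shows that $v\le\min_{\mathcal X^+}U\le v+\epsilon/4$. Hence $\mathcal X_{k+1}\subseteq X_{\epsilon/2}$.

For $x\in X_{\epsilon/4}$, (10) gives $U(\frac12x^\dagger+\frac12x)\le v+\epsilon/4$. Thus $\frac12x^\dagger+\frac12X_{\epsilon/4}\subseteq\mathcal X_{k+1}$. Since $x^\dagger\in X_{\epsilon/4}$, this is (9) for epoch $k+1$.

### C.3 Part III. Existence of a Channel

We show that if $\mathcal Y_k$ is not wide, then the choice (1) is possible in epoch $k+1$. Let
$$\psi=\max_{a,b,b'}\frac{G_{ab}-G_{ab'}}{u'_a},\qquad\kappa=\min\{1,32/\psi\}.$$
For every $y\in\Delta$ we have $G((1-\kappa)y^\star+\kappa y)\ge v\mathbf 1-32u'$. By (10), the average of this strategy and $y^\dagger$ lies in $Y_{\epsilon/2}$. By (9), $\mathcal Y_k$ then contains
$$\tfrac12y^\circ+\tfrac14y^\dagger+\tfrac{1-\kappa}4y^\star+\tfrac\kappa4\Delta .$$

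If $\kappa=1$, then $\mathcal Y_k$ is wide. Otherwise, two points of $\mathcal Y_k$ have losses that differ by $\kappa\psi u'_a/4=8u'_a$ in some row $a$. The estimate $\hat G'$ has error at most $u'_a$ on $\mathcal Y_k$, so these points satisfy (1).

For any pair satisfying (1), each true loss is at least $2u'_a$ from the decoding threshold, on the correct side.

### C.4 Part IV. Combining

It remains to verify (11) and the decoding. Consider an importance-weighted average over $m$ rounds for an action of probability $\pi$, where $m\pi\ge\iota$. By Freedman's inequality, its error is $O(\sqrt{\iota/(m\pi)})$ with probability at least $1-e^{-20\iota}$. The condition $m\pi\ge\iota$ holds in every use, by the lower bound on the coordinates of $x^c$ and $y^c$ from Part I. For large $C$, the three kinds of averages are accurate enough:

- In step 3(a), Azuma's inequality bounds the error of each $m_{ib}$ by $c_0\epsilon/(7\sqrt{2A})$. The formula for $\hat g_{ib}$ is exact at the true means, so (11) follows.
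- In step 3(b), the sampling error and the rounding error are each at most $u_b/(2\sqrt{2A})$.
- During transmission, the sampling error is at most $u'_{k-1,a}$. By Part III, every bit is decoded correctly.

Epoch $k$ uses $O(A^2\iota)$ averages and transmits $O(A^2\iota)$ bits. By a union bound over all epochs, (9) holds for every $k$ with probability at least $1-\delta$.

On this event, every strategy played in epoch $k$ lies in a set with index $k$ or $k-1$. The gap is therefore at most $4\cdot2^{-k}$. The epoch lasts at least $4^k$ and at most $O(A^3\iota^24^k)$ rounds. If round $t$ belongs to epoch $k$, then $\iota=O(\ln(2At/\delta))$ and $t=O(A^3\iota^24^k)$. Consequently,
$$\mathrm{Gap}(x_t,y_t)\le4\cdot2^{-k}=O\!\left(\frac{A^{3/2}\ln(2At/\delta)}{\sqrt t}\right).\qquad∎$$
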